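# Bounded twin-width classes are small: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Geniet, Kim, Thomassé, and Watrigant proved that every class of bounded twin-width is *small*: at most $n!\,f(d)^n$ graphs on vertex set $[n]$ have twin-width at most $d$. Their function $f$ is triple-exponential. We give a one-page proof that uses only the definition of twin-width. We undo a contraction sequence in a different order, chosen so that the next vertex to split never has to be named. This shows that, up to isomorphism, at most $16^{(d+1)(n-1)}$ graphs, or even trigraphs, on $n$ vertices have twin-width at most $d$. The resulting bound $f(d)=2^{O(d)}$ is optimal up to the constant in the exponent.

## 1 Introduction

Twin-width was introduced by Bonnet, Kim, Thomassé, and Watrigant [7]. We begin with an informal account and postpone the definitions to Section 2.

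A graph has twin-width at most $d$ if its vertex set can be broken into singletons, one split at a time, so that every part is always homogeneous to all but at most $d$ other parts. These exceptions are its *red neighbors*. The main theorem of Bonnet, Geniet, Kim, Thomassé, and Watrigant [4] is that such graphs form a small class. Combined with the twin-width bounds of [7], it covers earlier enumeration results for bounded treewidth [2], pattern-avoiding permutations [10], and proper minor-closed classes [11].

The proofs of this theorem that we know of all rest on the Marcus–Tardos theorem [10], together with further machinery. We show that a direct count suffices.

A split has a bounded number of possible outcomes, so the only expensive information is *which* part is split next. Let us orient each red edge away from the endpoint that is due to be split first. A part with no incoming red edge may then be split at once, even if its turn has not come, and it still has at most $d$ red neighbors. We always split the first non-singleton part of this kind. Its position can be read from the orientation, and updating the orientation costs $O(d)$ bits per split. The whole graph is thus described, up to isomorphism, by $O(dn)$ bits.

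## 2 Preliminaries and outline

### 2.1 Trigraphs, partitions, and twin-width

We write $[n]$ for $\{1,\dots,n\}$. A *trigraph* $G$ consists of a finite set $V$ in which each pair of distinct vertices has one of three colors: $0$ (non-edge), $1$ (black edge), or red. Graphs are the trigraphs with no red pair.

Let $X,Y\subseteq V$ be disjoint and non-empty. The pair $X,Y$ has color $c\in\{0,1\}$ if every pair $xy$ with $x\in X$ and $y\in Y$ has color $c$. Otherwise it is red, and $X$ and $Y$ are *red neighbors*. The following is immediate.

> $(\ast)$ If $X,Y$ has color $c\in\{0,1\}$, then so does $X',Y$ for every non-empty $X'\subseteq X$.

A *$d$-sequence* of an $n$-vertex trigraph $G$ is a sequence $\mathcal P_1,\dots,\mathcal P_n$ of partitions of $V$ such that:

- $\mathcal P_1=\{V\}$, and $\mathcal P_{i+1}$ arises from $\mathcal P_i$ by splitting one part in two, so that $\mathcal P_n$ consists of singletons;
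- for every $i$, each part of $\mathcal P_i$ has at most $d$ red neighbors in $\mathcal P_i$.

The *twin-width* of $G$ is the least $d$ for which a $d$-sequence exists.

This is the usual contraction sequence of [4, 7], read from its end. Indeed, when $u$ and $v$ are contracted into $w$, the pair $wy$ gets color $c\in\{0,1\}$ if both $uy$ and $vy$ have color $c$, and is red otherwise. The same rule gives the color of $X\cup X',Y$ from those of $X,Y$ and $X',Y$.

### 2.2 Small classes

A graph class is *small* if, for some constant $c$ and every $n$, it has at most $n!\,c^n$ members with vertex set $[n]$. We prove the following.

**Theorem 1.** *For all $d\geqslant 0$ and $n\geqslant 1$, there are at most $16^{(d+1)(n-1)}$ pairwise non-isomorphic $n$-vertex trigraphs of twin-width at most $d$.*

A trigraph on $n$ vertices has at most $n!$ labelings. We therefore recover the theorem of [4], including its quantitative form for trigraphs.

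**Corollary 2.** *At most $n!\,16^{(d+1)n}$ trigraphs on vertex set $[n]$ have twin-width at most $d$. In particular, bounded twin-width classes are small.*

### 2.3 Summary of earlier work

The original proof [4, Section 3] converts a $d$-sequence into an adjacency matrix without large mixed minors. It then maintains a division of this matrix, with the help of the Marcus–Tardos theorem, so that linearly many contractions are available at every step. This property, called *versatile twin-width*, feeds an induction modeled on that of Norine, Seymour, Thomas, and Wollan [11]. The outcome is $f(d)=2^{2^{2^{O(d)}}}$.

Bonnet, Nešetřil, Ossona de Mendez, Siebertz, and Thomassé [8] gave a second proof, which bounds the number of isomorphism types by $2^{O_d(n)}$, with no explicit constant. They show that a class of bounded twin-width is a first-order transduction of a proper permutation class, and then apply the Marcus–Tardos theorem. Their proof also needs the preservation of bounded twin-width under transductions. For the growth of ordered structures, see [5]. In the related problem of counting neighborhoods, Bonnet, Foucaud, Lehtilä, and Parreau [3] have already replaced the Marcus–Tardos theorem by a direct argument.

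Several of our ingredients have precedents. Counting the outcomes of a single split comes from [4]. Treating the tree of splits separately from their order appears in the twin-models and rankings of [8]. Putting partially commuting operations in a canonical order is a classical idea, see Cartier and Foata [9] and Anisimov and Knuth [1]. What we add is that the information needed to follow such an order can be stored on the red edges, at a bounded cost per split. Our orientation differs from that of oriented twin-width [6], which records the direction in which homogeneity fails.

We do not reprove the versatile twin-width lemma of [4], nor the labeling scheme derived from it. The count needs neither.

### 2.4 Organization

Section 3 proves Theorem 1 from the definitions in Section 2.1. Section 4, which is independent of it, shows that $f(d)$ has to be exponential in $d$.

## 3 Counting trigraphs of bounded twin-width

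### 3.1 The naive count and how to repair it

One can describe a trigraph by following its $d$-sequence, as in [4, end of Section 4]. At step $i$, one says which of the $i$ parts is split, and gives the colors of the new pairs. By $(\ast)$, at most $2d+1$ of these colors are not forced. However, the choices of parts contribute a factor $(n-1)!$, on top of the $n!$ labelings.

To remove this factor, we perform the same splits in another order. We do not ask the new order to be a $d$-sequence. It is enough that each part has at most $d$ red neighbors at the moment it is split.

### 3.2 Splitting ahead of time

Fix a trigraph $G$ on $[n]$ and a $d$-sequence $\mathcal P_1,\dots,\mathcal P_n$ of $G$. A *block* is a set that is a part of some $\mathcal P_i$. For a block $X$, the indices $i$ with $X\in\mathcal P_i$ form an interval. We denote its last element by $t(X)$.

If $X$ is a singleton, then $t(X)=n$. Otherwise $t(X)<n$, and $X$ is the one part that is split between $\mathcal P_{t(X)}$ and $\mathcal P_{t(X)+1}$. We call its two pieces the *children* of $X$. In particular, two distinct blocks have the same value of $t$ only if both are singletons.

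**Definition 3.** A list $\mathcal Q=(X_1,\dots,X_k)$ of blocks partitioning $[n]$ is *coherent* if any two red neighbors in $\mathcal Q$ belong to a common $\mathcal P_j$, where $j$ may depend on the pair. A block $X$ of $\mathcal Q$ is *ready* if it is not a singleton and $t(X)<t(Y)$ for every red neighbor $Y$ of $X$ in $\mathcal Q$.

**Lemma 4.** *Let $\mathcal Q$ be a coherent list of fewer than $n$ blocks. Then $\mathcal Q$ has a ready block. Moreover, every ready block $X$ has at most $d$ red neighbors in $\mathcal Q$, and replacing $X$ by its two children yields a coherent list.*

*Proof.* Some block of $\mathcal Q$ is not a singleton, so the minimum of $t$ over $\mathcal Q$ is less than $n$. It is therefore attained by a unique block, which is ready.

Now let $X$ be any ready block, and set $i:=t(X)$. Let $Y$ be a red neighbor of $X$ in $\mathcal Q$. By coherence, $X,Y\in\mathcal P_j$ for some $j$, and so
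$$j\leqslant i<t(Y).$$
As $Y$ is a part of each of $\mathcal P_j,\dots,\mathcal P_{t(Y)}$, it belongs to both $\mathcal P_i$ and $\mathcal P_{i+1}$.

Thus $X$ and all its red neighbors in $\mathcal Q$ are parts of $\mathcal P_i$. Hence there are at most $d$ such neighbors.

Finally, replace $X$ by its children. By $(\ast)$, a new red pair consists either of the two children, or of one child and a red neighbor of $X$ in $\mathcal Q$. In both cases the two blocks belong to $\mathcal P_{i+1}$. The other red pairs were already in $\mathcal Q$, so the new list is coherent. ∎

### 3.3 Completing the count

The *sketch* of a coherent list $(X_1,\dots,X_k)$ is the trigraph on $[k]$ in which $ab$ has the color of $X_a,X_b$, with two additions:

- a vertex $a$ is *marked* if $X_a$ is a singleton;
- a red edge $ab$ with $a<b$ is oriented from $a$ to $b$ if $t(X_a)\leqslant t(X_b)$, and from $b$ to $a$ otherwise.

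The sketch retains neither the blocks nor the values of $t$. Each pair of its vertices is in one of four *states*: $0$, $1$, or red in one of two directions. Since ties in $t$ occur only between singletons, $X_a$ is ready exactly when $a$ is unmarked and has no incoming red edge.

*Proof of Theorem 1.* Fix $n$ and $d$. Given a trigraph $G$ on $[n]$ with a $d$-sequence, let $\mathcal Q_1:=([n])$. For $k<n$, obtain $\mathcal Q_{k+1}$ from $\mathcal Q_k$ by replacing the **first ready block**, in place, by its two children, the one with the smaller minimum coming first. By Lemma 4, the lists $\mathcal Q_1,\dots,\mathcal Q_n$ are well defined and coherent.

Let $\mathcal S_k$ be the set of sketches of $\mathcal Q_k$, over all choices of $G$ and of its $d$-sequence. We have $|\mathcal S_1|=1$, and we claim that $|\mathcal S_{k+1}|\leqslant 16^{d+1}|\mathcal S_k|$ for $k<n$.

The sketch of $\mathcal Q_k$ determines the position of the first ready block $X$, and the positions of its red neighbors. By Lemma 4, there are at most $d$ of these neighbors. In the sketch of $\mathcal Q_{k+1}$, the blocks other than $X$ keep their relative order, their marks, and the states of the pairs among them. By $(\ast)$, a block that is not a red neighbor of $X$ has the same color to both children as it had to $X$. It only remains to specify:

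- whether each of the two children is marked;
- the state of the pair formed by the two children;
- the states of the at most $2d$ pairs formed by a child and a red neighbor of $X$.

This leaves at most $2^2\cdot 4\cdot 4^{2d}=16^{d+1}$ possibilities, which proves the claim.

Hence $|\mathcal S_n|\leqslant 16^{(d+1)(n-1)}$. The list $\mathcal Q_n$ consists of the $n$ singletons, so its sketch, with marks and orientations erased, is isomorphic to $G$. ∎

## 4 The dependence on $d$ is exponential

Graphs of bandwidth at most $d$ already show that Corollary 2 has the right order of magnitude in the exponent.

**Proposition 5.** *Let $d\geqslant 1$. If, for every $n$, at most $n!\,c^n$ graphs on $[n]$ have twin-width at most $d$, then $c\geqslant 2^d/(4d)$.*

*Proof.* Let $n>d$. We count the pairs formed by a graph $G$ on $[n]$ and an ordering $v_1,\dots,v_n$ of $[n]$ such that $v_1\cdots v_n$ is a path of $G$, and every edge $v_iv_j$ satisfies $|i-j|\leqslant d$. Once the ordering is chosen, the adjacencies $v_iv_j$ with $i\leqslant n-d$ and $2\leqslant j-i\leqslant d$ can be set freely. So there are at least $n!\,2^{(d-1)(n-d)}$ such pairs.

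Each of these graphs has twin-width at most $d$. Indeed, for $m=n,\dots,1$, take the partition into $\{v_1,\dots,v_m\}$ and singletons. Every red pair joins the first part to some $\{v_j\}$ with $m<j\leqslant m+d$, so this is a $d$-sequence.

Each of these graphs also has maximum degree at most $2d$, and thus occurs with at most $n(2d)^{n-1}$ orderings. Therefore
$$n!\,c^n\ \geqslant\ \frac{n!\,2^{(d-1)(n-d)}}{n\,(2d)^{n-1}}.$$
Dividing by $n!$, taking $n$-th roots, and letting $n$ tend to infinity gives $c\geqslant 2^{d-1}/(2d)$. ∎

The best possible $f(d)$ thus lies between $2^d/(4d)$ and $16^{d+1}$, and so is $2^{\Theta(d)}$.
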